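\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\XN}{\mathcal{X}_{\mathbb{N}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\CI}{\mathcal{C}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\equalinlaw}{=_{\mathcal{D}}}
\newcommand{\odap}{\mathord{<}\omega}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

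\begin{document}

\title[Markov processes under bounded amalgamation]{Combinatorial Markov processes under bounded amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crane and Towsner gave a L\'evy--It\^o--Khintchine representation, by conjugation invariant functions, for exchangeable Feller processes on Fra\"iss\'e spaces that have the $n$-disjoint amalgamation property for every $n$.
We show that if the relations changed by the process have arity at most $k$, then the cases $3\leq n\leq 2k+1$ suffice, and none of them can be omitted.
The representation also holds on a class of spaces that need not have a Fra\"iss\'e limit.
In that class, for $k\geq2$, the bound $2k+1$ is optimal even when the whole signature has arity at most $k$.
Each component of the jump measure has an Aldous--Hoover form.
The proof rests on a conditional independence theorem for relatively exchangeable arrays.
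\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Exchangeable Markov processes on combinatorial structures are often built by applying random functions at the times of a Poisson process.
Coalescents and fragmentations arise in this way \cite{Bertoin,Kingman}, as do cut-and-paste processes \cite{CraneCut} and Feller processes on graphs \cite{CraneGraphs}.
For graphs the functions can be taken to act locally: the new status of an edge is read from its old status and from noise that does not depend on the current state.
The jumps then fall into classes according to the vertices that all altered edges have in common.

Crane and Towsner \cite{CT} extended this picture to general relational structures.
Their main theorem represents an exchangeable Feller process on a Fra\"iss\'e space by a measure on locally acting, or {\em conjugation invariant}, functions and gives that measure a L\'evy--It\^o--Khintchine decomposition.
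They assume $\odap$-DAP: for every $n$, compatible structures on the proper subsets of an $n$-element set must extend to the whole set.
A single minimal forbidden configuration, however large, violates this assumption.
Yet some assumption is needed.
Partitions fail the condition at $n=3$, and recoloring the blocks of a partition independently is not a local operation.

Here we determine which of these infinitely many conditions matter.
Say that a process has {\em order at most $k$} if it only changes tuples with at most $k$ distinct entries.
This is automatic when $k$ is the largest arity in the signature, and it also covers, for instance, a graph evolving over a fixed hypergraph.
For processes of order at most $k$, the representation follows from $n$-DAP for
\[3\leq n\leq 2k+1,\]
a condition that can be checked on finitely many finite structures.
If any one of these values of $n$ is left out, the representation can fail, even when $n$-DAP holds for every other $n$.
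The theorem extends to what we call ruled spaces, which may have no Fra\"iss\'e limit at all.

The difficulty lies in describing a single transition, which is a relatively exchangeable structure.
The local representations of such structures by Ackerman \cite{Ackerman} and by Crane and Towsner \cite{CTrel} assume amalgamation in all dimensions, and so does the later version modulo equivalence relations \cite{CTeq}.
For unary arrays, Jahel and Tsankov \cite{JT} and Tsankov \cite{Tsankov} proved de Finetti theorems without higher amalgamation; the latter essentially covers our case $k=1$ on Fra\"iss\'e spaces.
Braunfeld, Jahel and Marimon \cite{BJM} showed that invariant random expansions of arity at most $k$ are exchangeable when the age is $k$-overlap closed, a condition on arbitrarily large structures.
Our theorem applies to spaces on which no local representation holds for all arities at once, so its proof must keep track of the number of points used at each step.

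Several of our tools are borrowed.
Sated extensions are due to Austin \cite{Austin}, and our use of conditionally independent resampling follows \cite{Rue}.
The first step of our induction adapts ideas of \cite{JT,Tsankov}, the duplication of points is the usual box norm argument \cite{Gowers}, and encoding latent variables by auxiliary points goes back to Aldous \cite{Aldous}.
The main new steps are Lemmas \ref{lemma:apex} and \ref{lemma:growth}.
Together they let us adjoin an auxiliary point whose relations are prescribed on small sets only, and which need not exist in any actual structure.

\subsection{Outline}
Section \ref{section:preliminaries} fixes definitions and Section \ref{section:summary} states the results.
Section \ref{section:Fraisse} draws the combinatorial consequences of bounded amalgamation, and Section \ref{section:relative} proves the conditional independence theorem.
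Sections \ref{section:discrete} and \ref{section:continuous} treat discrete and continuous time.
The L\'evy--It\^o--Khintchine representation is in Section \ref{section:Levy-Ito}, and the counterexamples are in Section \ref{section:optimality}.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Combinatorial structures}
Fix a finite relational signature $\mathcal{L}=\{R_1,\ldots,R_r\}$.
Throughout, $K$ is a class of finite $\mathcal{L}$-structures, closed under isomorphism and substructures and containing the empty structure.
For a set $S$, let $\X_S$ be the set of structures on $S$ whose finite substructures all lie in $K$.
We assume that each member of $K$ embeds into a member of the {\em state space} $\XN$, and we attribute properties of $K$ to $\XN$.
For an injection $\phi:S\to T$ and $\fr T\in\X_T$, the structure $\fr T^{\phi}\in\X_S$ satisfies $R_i(\vec x)$ exactly when $\fr T$ satisfies $R_i(\phi\vec x)$.

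\subsection{Combinatorial Markov processes}
A {\em consistent kernel} $P$ assigns to each $\fr T\in K$ a probability measure $P(\fr T,\cdot)$ on $\X_T$ such that, for every injection $\phi:S\to T$,
\begin{equation}\label{eq:consistent}
\fr Y\sim P(\fr T,\cdot)\quad\Longrightarrow\quad\fr Y^{\phi}\sim P(\fr T^{\phi},\cdot).
\end{equation}
A time homogeneous Markov process $\mathbf{X}$ on $\XN$, defined for all initial states, is {\em exchangeable and projective} if its restrictions to finite sets are Markov chains whose transition probabilities form consistent kernels $P_t$.
In continuous time these chains are assumed c\`adl\`ag.
On a Fra\"iss\'e space, these are exactly the exchangeable Feller processes \cite[Section 4]{CT}.
The process has {\em order at most $k$} if it almost surely never changes the status of a tuple with more than $k$ distinct entries.

\subsection{Conjugation invariant functions}
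A function $F:\XN\to\XN$ is {\em conjugation invariant} if $F(\fr M)|_S$ depends only on $\fr M|_S$ for every finite $S$; see \cite[Section 5]{CT}.
For each injection $\phi:[n]\to\Nb$, such a function induces $F^{\phi}:\X_{[n]}\to\X_{[n]}$ by $F^{\phi}(\fr M^{\phi})=F(\fr M)^{\phi}$.
We write $F^{[n]}$ when $\phi$ is the inclusion.
The set $\CI$ of conjugation invariant functions is compact and metrizable in the topology generated by the maps $F\mapsto F^{[n]}$.

We say that $F$ {\em acts at} a tuple $\vec x$ if it changes some relation at $\vec x$ in some $\fr M\in\XN$.
Let $\CI_k$ be the closed set of those $F\in\CI$ that act only at tuples with at most $k$ distinct entries.
A permutation $\sigma$ of $\Nb$ acts on $\CI$ by the homeomorphism $(\sigma\cdot F)(\fr M)=F(\fr M^{\sigma})^{\sigma^{-1}}$.
A measure on $\CI$ is {\em exchangeable} if it is invariant under this action.

\subsection{Notation}
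The domain of a structure $\fr S,\fr N,\ldots$ is $S,N,\ldots$.
We write unions by juxtaposition, as in $CA$ or $Bxy$, and we write $A-x$ and $A+x$ for removing and adding a point.
The set of entries of $\vec x$ is $\rng\vec x$.

All $\sigma$-fields are taken modulo null sets, and $\mathcal{A}\indep\mathcal{B}\mid\mathcal{D}$ denotes conditional independence.
If this relation holds and $\mathcal{E}\subseteq\mathcal{A}$, then $\mathcal{A}\indep\mathcal{B}\vee\mathcal{E}\mid\mathcal{D}\vee\mathcal{E}$, and so
\begin{equation}\label{eq:CI}
\mathcal{A}\cap(\mathcal{B}\vee\mathcal{E})\subseteq\mathcal{D}\vee\mathcal{E}.
\end{equation}

\section{Summary of main theorems}\label{section:summary}

Fix $k\geq1$.
Our hypothesis, whose terms are defined in Section \ref{section:Fraisse}, is the following.
\begin{itemize}
\item[(H$_k$)] $\XN$ is a Fra\"iss\'e space or a $k$-ruled space, and it has $n$-DAP for $3\leq n\leq 2k+1$.
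\end{itemize}

\subsection{Discrete time Markov chains}
For a probability measure $\mu$ on $\CI$, let $\mathbf{X}^*_{\mu}$ be the chain obtained by applying i.i.d.\ functions with law $\mu$ in succession.

\begin{theorem}\label{thm:discrete}
Assume {\rm(H$_k$)}, and let $\mathbf{X}$ be a discrete time, exchangeable and projective Markov chain on $\XN$ of order at most $k$.
Then $\mathbf{X}\equalinlaw\mathbf{X}^*_{\mu}$ for an exchangeable probability measure $\mu$ on $\CI_k$.
\end{theorem}

\subsection{Continuous time Markov processes}
Let $\Lambda$ be a measure on $\CI$ with
\begin{equation}\label{eq:regularity}
\Lambda(\{\id\})=0\quad\text{and}\quad\Lambda(\{F:F^{[n]}\neq\id\})<\infty\text{ for all }n.
\end{equation}
The process $\mathbf{X}^*_{\Lambda}$ applies $F$ at time $t$ for each atom $(t,F)$ of a Poisson point process with intensity $dt\otimes\Lambda$.
Its restriction to $[n]$ jumps from $\fr S$ to $\fr S'\neq\fr S$ at rate $\Lambda(\{F:F^{[n]}(\fr S)=\fr S'\})$.

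\begin{theorem}\label{thm:continuous}
Assume {\rm(H$_k$)}, and let $\mathbf{X}$ be a continuous time, exchangeable and projective Markov process on $\XN$ of order at most $k$.
Then $\mathbf{X}\equalinlaw\mathbf{X}^*_{\Lambda}$ for an exchangeable measure $\Lambda$ on $\CI_k$ satisfying \eqref{eq:regularity}.
\end{theorem}

Theorem \ref{thm:Levy-Ito} decomposes $\Lambda$ and describes each component.
With $k=\max_i\ar(R_i)$, it gives the L\'evy--It\^o--Khintchine representation of \cite[Section 8]{CT} with (H$_k$) in place of $\odap$-DAP.

\subsection{Optimality}
Call a continuous time process {\em nonlocal} if it is exchangeable and projective but is not distributed as $\mathbf{X}^*_{\Lambda}$ for any measure $\Lambda$ on $\CI$.

\begin{theorem}\label{thm:optimal}
\leavevmode
\begin{itemize}
\item[(i)] For each $k\geq1$ and each $3\leq n\leq 2k+1$, some Fra\"iss\'e space has $n'$-DAP for all $n'\neq n$ and carries a nonlocal process of order at most $k$.
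\item[(ii)] For each $k\geq2$, some $k$-ruled space whose signature has largest arity $k$ has $n$-DAP for all $n\leq 2k$ and carries a nonlocal process.
\item[(iii)] For each $k\geq2$, some Fra\"iss\'e space whose signature has largest arity $k$ has $n$-DAP for all $n<\lfloor 3k/2\rfloor$ and carries a nonlocal process.
\end{itemize}
\end{theorem}

Thus $2k+1$ is optimal in Theorem \ref{thm:continuous} for each of the two kinds of space.
Part (i), applied with $k+1$ and $n=2k+2$, also gives a space satisfying (H$_k$) on which the representation fails at order $k+1$.

The examples in (i) may contain a fixed relation of arity greater than $k$.
If one admits only Fra\"iss\'e spaces whose whole signature has arity at most $k$, with $k\geq2$, then the best threshold lies between $\lfloor 3k/2\rfloor$ and $2k+1$.
We do not determine it.

\section{Fra\"iss\'e spaces and ruled spaces}\label{section:Fraisse}

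\subsection{Model theoretic properties}
A {\em type over} $\fr S\in K$ is an extension of $\fr S$ in $K$ by one new point, up to the name of that point.
If $\fr S\subseteq\fr N\in K$, then each point of $N\setminus S$ has a type over $S$.
A {\em twin} of a point $a$ of $\fr N$ is a new point with the same type as $a$ over $N-a$.

\begin{definition}[Fra\"iss\'e space]
We call $\XN$ a {\em Fra\"iss\'e space} if any two members of $K$ that agree on the intersection of their domains have a common extension in $K$.
\end{definition}

Such a space contains a {\em Fra\"iss\'e limit} $\fr F$: every member of $K$ embeds into $\fr F$, and every isomorphism between finite substructures of $\fr F$ extends to an automorphism.

\begin{definition}[$n$-DAP]
The class $K$ has {\em $n$-DAP} if any structures $\fr S_i\in\X_{[n]-i}$, $i\in[n]$, that agree on their overlaps have a common extension in $\X_{[n]}$.
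\end{definition}

This condition concerns only structures with at most $n$ points.

\begin{definition}[Rules]
Let $\fr C\in K$ and $m\leq\infty$.
A {\em rule over $\fr C$ of range $m$} takes a structure $\fr S\in K$ with $\fr C\subseteq\fr S$ and $|S|\leq m$, together with a linear order on $S\setminus C$, and returns an extension $\fr S^+\in K$ by a new point $z$.
Every embedding $\fr S\to\fr T$ that fixes $C$ pointwise and preserves the orders must extend, by $z\mapsto z$, to an embedding $\fr S^+\to\fr T^+$.
We say that the rule {\em extends} the type $\fr C^+$.
\end{definition}

\begin{definition}[Ruled space]
We call $\XN$ {\em $k$-ruled} if
\begin{itemize}
\item every type over a structure with at most $2k-2$ points is extended by a rule of infinite range, and
\item over each structure on a single point $a$, there is a rule of infinite range whose new point is always a twin of $a$.
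\end{itemize}
\end{definition}

Fra\"iss\'e spaces and $k$-ruled spaces share two properties.
\begin{itemize}
\item[(T)] Every point of every member of $K$ has a twin in some extension in $K$.
\item[(A)] If $D\subseteq N$, $\fr N\in K$ and $|D|\leq 2k-2$, then every type over $D$ is realized by a new point in some extension of $\fr N$ in $K$.
\end{itemize}
In particular, both kinds of space have $1$-DAP and $2$-DAP.

\subsection{Examples}

\begin{example}
For $m\geq 2k+2$, the graphs with no clique of size $m$ form a Fra\"iss\'e space that satisfies (H$_k$) and fails $m$-DAP.
\end{example}

\begin{example}
For $m\geq 2k+1$, the $m$-colorable graphs satisfy (H$_k$).
They include all graphs with at most $m$ vertices, which gives the required cases of $n$-DAP.
They are $k$-ruled because one can always add a nonadjacent twin, or a vertex whose neighborhood is a prescribed set of at most $2k-2$ vertices.
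They do not form a Fra\"iss\'e space: one extension of a nonedge forces its ends to receive the same color, and another forces different colors.
\end{example}

\begin{example}\label{ex:transitive}
If $\Aut(\fr F)$ is $2k$-transitive, then $\X_{[n]}$ has a single element for $n\leq 2k$, and (H$_k$) holds.
\end{example}

\subsection{Consequences of bounded amalgamation}
We assume (H$_k$) from here through Section \ref{section:Levy-Ito}.
If $|U|\leq 2k+1$, then any compatible family of members of $K$ on subsets of $U$ has a common extension on $U$.
To see this, close the family under restriction, and repeatedly apply $n$-DAP to a minimal subset that does not yet carry a structure.
We call this {\em completing} the family.

\begin{lemma}\label{lemma:rules}
Every type over a structure $\fr C$ with $|C|\leq 2k$ is extended by a rule of range $2k$.
\end{lemma}

\begin{proof}
Define $\fr S^+$ by induction on $|S|$, making one choice for each ordered isomorphism class over $C$.
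The structure $\fr S$ and the extensions $(\fr S|_T)^+$, $C\subseteq T\subsetneq S$, are compatible, and we let $\fr S^+$ be any completion.
This is well defined because an ordered structure has no nontrivial automorphism over $C$.
\end{proof}

\begin{lemma}\label{lemma:primitive}
Let $p$ be a type over $\fr C$, where $|C|\leq 2k-2$.
Let $x\approx y$ be a symmetric relation between distinct points of type $p$ that depends only on the structure on $Cxy$.
Suppose that it is transitive on distinct points in every member of $K$ containing $\fr C$.
If it holds for one pair, then it holds for all pairs.
\end{lemma}

\begin{proof}
Suppose that $x\approx y$, and let $u,v$ be any pair.
Put copies of the structure on $Cxy$ on both $Cuw$ and $Cvw$, and complete them, together with $Cuv$, to a structure on $Cuvw$.
Then $u\approx w\approx v$.
\end{proof}

\begin{lemma}\label{lemma:connected}
Let $\fr N\in K$ have domain $CA$, where $C$ and $A\neq\emptyset$ are disjoint and $|N|\leq 2k-2$.
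Let $\gamma$ be a function on the types over $N$ that takes equal values on any two types agreeing over $N-x$ for some $x\in A$.
Then $\gamma$ depends only on the type over $C$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ depends only on the type over $Dx$, where $C\subseteq D$, $x\in A\setminus D$ and $Dx\subsetneq N$.
It suffices to show that $\gamma$ depends only on the type over $D$.
Note that $|D|\leq 2k-4$.

Let $x'$ have the same type as $x$ over $D$, and let $z\notin Dx'$.
Identifying $x'$ with $x$, the type of $z$ over $Dx'$ extends by (A) to a type over $N$.
Let $\gamma(x',z)$ be the value of $\gamma$ on any such extension.
Write $x'\approx x''$ if $\gamma(x',z)=\gamma(x'',z)$ for every type of $z$ over $Dx'x''$.
This relation is transitive, since (A) lets us realize such a type in the presence of a third point.

If $x'$ is a twin of $x$ in $\fr N$, then $x\approx x'$.
Indeed, by (A) we may realize $z$ in an extension of $Nx'$, and its types over $N$ and over $N-x+x'$ agree over $N-x$.
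By Lemma \ref{lemma:primitive}, $\approx$ holds for all pairs.

Finally, two types of $z$ over $Dx$ that agree over $D$ can be read as two types of $x$ over $Dz$.
By (A) they are realized by distinct points $x',x''$ of one structure, and $\gamma(x',z)=\gamma(x'',z)$.
\end{proof}

\section{Relative exchangeability}\label{section:relative}

\begin{definition}
A {\em $K$-exchangeable array} $Y$ specifies, for each $\fr N\in K$, the law of a family $(Y_{\vec s})$ indexed by the injective tuples from $N$, including the empty tuple, with values in a fixed standard Borel space.
For every embedding $\phi:\fr S\to\fr N$, the family $(Y_{\phi\vec s})_{\vec s}$ must have the law specified for $\fr S$.
\end{definition}

By Kolmogorov's theorem, $Y$ is also defined on every countable structure whose finite substructures lie in $K$.
For $B\subseteq A\subseteq N$, put
\[\F_A:=\sigma(Y_{\vec s}:\rng\vec s\subseteq A)\quad\text{and}\quad\F_A^B:=\bigvee_{b\in B}\F_{A-b}.\]
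An $\F_A$-measurable function, or a sub-$\sigma$-field of $\F_A$, has a well defined {\em copy} on the image of any embedding of $\fr N|_A$.
Statements about such objects depend only on $\fr N|_A$.

An {\em extension} of $Y$ is a $K$-exchangeable array $(Y,W)$ whose first coordinate is distributed as $Y$.
We denote its $\sigma$-fields by $\tilde\F$ and say that $W_{\vec s}$ is {\em attached} to $\vec s$.
Following Austin \cite{Austin}, we call $Y$ {\em sated} if
\[\E[f\mid\tilde\F_A^B]=\E[f\mid\F_A^B]\]
for every extension, all $\fr N\in K$, all $B\subseteq A\subseteq N$ and all $f\in L^2(\F_N)$.

\begin{theorem}\label{thm:independence}
Let $Y$ be sated and $\fr N\in K$.
If $C$ and $A\neq\emptyset$ are disjoint subsets of $N$ with $|C|+2|A|\leq 2k$, then
\[\F_{CA}\indep\F_N^A\mid\F_{CA}^A.\]
\end{theorem}

The proof is by induction on $|A|$ and occupies this section.

\subsection{Extensions}

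\begin{lemma}\label{lemma:sated}
Every $K$-exchangeable array has a sated extension.
\end{lemma}

\begin{proof}
We use the energy increment argument of \cite{Austin} and build a sequence of extensions.
A {\em task} consists of a structure $\fr N$ on some $[n]$, sets $B\subseteq A\subseteq N$, and a function $f$ from a fixed countable dense subset of the space $L^2(\F_N)$ of some stage.
Schedule the countably many tasks so that each is visited infinitely often.
At step $m$, choose an extension of the current array in which $\|\E[f\mid\tilde\F_A^B]\|$, for the current task, is within $1/m$ of its supremum over all extensions.

Let $Y$ be the array of all variables so obtained.
An extension of $Y$ extends every stage, so for each task it cannot increase the norm of the conditional expectation.
It therefore leaves the conditional expectation unchanged.
The functions occurring in tasks are dense in $L^2(\F_N)$, so $Y$ is sated.
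\end{proof}

We have one way of producing extensions for each kind of space.

\smallskip\noindent{\em Fra\"iss\'e spaces.}
By the defining properties of $\fr F$, a $K$-exchangeable array is the same as an array on $\fr F$ with $\Aut(\fr F)$-invariant law.
So any construction of further variables on $\fr F$ that commutes in law with automorphisms gives an extension.

\smallskip\noindent{\em Ruled spaces.}
Take a rule of infinite range over $\fr C$, and enumerate $C$ as $\vec c$.
Order $\fr N\in K$ by i.i.d.\ Uniform$[0,1]$ labels $(\eta_x)_{x\in N}$.
Go through the copies of $\vec c$ in $\fr N$ in lexicographic order, applying the rule over each to the structure built so far and placing each new point last in the order.
Repeat this pass, over the same copies, infinitely often.
Call the result $\fr N^*$.

For $S\subseteq N$, let $S^*$ consist of $S$ and the points added over copies of $\vec c$ inside $S$.
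Since the rule commutes with embeddings, $\fr N^*|_{S^*}=(\fr N|_S)^*$.
Given the labels, sample $Y$ on $\fr N^*$, and attach to $\vec s$ the labels of its entries and all variables on $(\rng\vec s)^*$.
This is an extension of $Y$, which we call the {\em extension by the rule}.

\smallskip
For the rest of the proof, $Y$ is sated.

\subsection{One point}

\begin{lemma}\label{lemma:one}
Let $|C|\leq 2k-2$, $a\notin C$, and $f\in L^2(\F_{Ca})$ with $\E[f\mid\F_C]=0$.
Then the copies $f_x$ of $f$, for $x$ of the same type as $a$ over $C$, are pairwise orthogonal.
Consequently, Theorem \ref{thm:independence} holds when $|A|=1$.
\end{lemma}

\begin{proof}
For $x\neq y$, the inner product $\langle f_x,f_y\rangle$ depends only on the structure on $Cxy$.
Let $\kappa$ be the largest of its finitely many values, and write $x\approx y$ when $\kappa$ is attained.

Suppose that $x\approx y\approx w$, with $x,y,w$ distinct.
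Replace each of the three points in turn by $n$ twins, and let $\bar f_x,\bar f_y,\bar f_w$ be the averages over the three groups.
Then $\|\bar f_x\|^2$ and $\|\bar f_y\|^2$ are at most $\kappa+O(1/n)$, while $\langle\bar f_x,\bar f_y\rangle=\kappa$.
Hence $\|\bar f_x-\bar f_y\|^2=O(1/n)$, and
\[\langle f_x,f_w\rangle=\langle\bar f_x,\bar f_w\rangle=\langle\bar f_y,\bar f_w\rangle+O(n^{-1/2})=\kappa+O(n^{-1/2}).\]
So $\approx$ is transitive, and Lemma \ref{lemma:primitive} gives $\langle f_x,f_y\rangle=\kappa$ for all $x\neq y$.

Next we find an extension with an $\tilde\F_C$-measurable variable $\bar f$ such that $\langle f,\bar f\rangle=\kappa$.
In a ruled space, extend by a rule for the type of $a$ over $C$ and take $\bar f=f_z$ for a point $z$ added over $C$.
In a Fra\"iss\'e space, work on $\fr F$.
Since the inner products are constant, the average of $f_x$ over $n$ distinct points converges in $L^2$ as $n\to\infty$, to a limit $\bar f$ that does not depend on the points chosen.
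Attach the corresponding limit to each copy of an enumeration of $C$.
In both cases satedness gives $\E[f\mid\tilde\F_C]=0$, so $\kappa=0$.

Finally, let $g\in L^2(\F_{N-a})$ and add twins $a_1,\ldots,a_n$ of $a$ to $\fr N$.
Then $\langle f,g\rangle=\langle n^{-1}\sum_if_{a_i},g\rangle=O(n^{-1/2})$, so $f$ is orthogonal to $g$.
\end{proof}

\subsection{Reduction to one extra point}
Fix $d\geq2$ and $\fr C$ with $|C|+2d\leq 2k$, and assume Theorem \ref{thm:independence} for $|A|<d$.
Until the end of its proof we suppress $C$: all structures contain $\fr C$, the symbols $\F_A$ and $\F_A^B$ stand for $\F_{CA}$ and $\F_{CA}^B$, and a type over $A$ is a type over $CA$.
The induction hypothesis, applied with $C\cup(E\setminus B)$ and $B$, gives
\begin{equation}\label{eq:induction}
\F_E\indep\F_N^B\mid\F_E^B\qquad\text{if }\emptyset\neq B\subseteq E,\quad|B|\leq d-1,\quad|E|\leq d+1.
\end{equation}
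Note also that $|C|+d\leq 2k-2$.

For $|A|=d$ and $z\notin A$, define
\[\Z_z(A):=\F_A\cap\F_{Az}^A.\]
This is the information on $A$ that can be recovered from the $d$ sets $A-x+z$, $x\in A$.

\begin{lemma}\label{lemma:commute}
We have $\F_A\indep\F_{Az}^A\mid\Z_z(A)$.
\end{lemma}

\begin{proof}
Let $h=\prod_{x\in A}h_x$, where each $h_x$ is bounded and $\F_{A-x+z}$-measurable, and put $g=\E[h\mid\F_A]$.
We claim that $g$ is $\tilde\F_{Az}^A$-measurable in some extension.

In a ruled space, extend by a rule that adds twins $z_1,z_2,\ldots$ of $z$.
The copy of $h$ on $Az_i$ is $\tilde\F_{Az}^A$-measurable.
By Lemma \ref{lemma:one} applied to $h-g$, the averages of these copies converge to $g$.

In a Fra\"iss\'e space, work on $\fr F$.
For each point $y$, let $Y^{y,1},Y^{y,2},\ldots$ be draws from the conditional law of $Y$ given the variables on tuples avoiding $y$.
Take all draws conditionally independent given $Y$, and attach $(Y^{y,i}_{\vec s})_{y\in\rng\vec s,\,i\geq1}$ to $\vec s$.
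Each $h(Y^{z,i})$ is $\tilde\F_{Az}^A$-measurable.
By the law of large numbers, their averages converge to the conditional expectation of $h$ given the variables avoiding $z$, which is $g$ by Lemma \ref{lemma:one}.

This proves the claim, and satedness shows that $g$ is $\F_{Az}^A$-measurable.
The products $h$ span a dense subspace of $L^2(\F_{Az}^A)$, so this space is invariant under $\E[\,\cdot\mid\F_A]$.
Thus $\E[\,\cdot\mid\F_A]$ maps it into $L^2(\Z_z(A))$, which is the assertion.
\end{proof}

As a sub-$\sigma$-field of $\F_A$, the field $\Z_z(A)$ is determined by the type of $z$ over $A$.
In fact the relations between $z$ and $A$ do not matter.

\begin{lemma}\label{lemma:apex}
The field $\Z_z(A)$ depends on $z$ only through its type $p$ over $C$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:connected}, it suffices to compare points $z,z'$ with the same type over $B=A-a$ for some $a\in A$.
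By (A) we may take them to be distinct points of one structure.

Put $\mathcal{D}=\F_{Baz}^B$.
The field $\Z_z(Ba)$ is contained in both
\[\F_{Baz}^{Ba}=\F_{Bz}\vee\mathcal{D}\quad\text{and}\quad\F_{Baz}^{Bz}=\F_{Ba}\vee\mathcal{D}.\]
Lemma \ref{lemma:commute} gives $\F_{Baz}^{Bz}\indep\F_{Bz}\mid\Z_a(Bz)$, so $\Z_z(Ba)\subseteq\Z_a(Bz)\vee\mathcal{D}$ by \eqref{eq:CI}.
The same holds with $a$ and $z$ exchanged.
Hence, in any structure $\fr N$ containing $Az$,
\begin{equation}\label{eq:exchange}
\Z_z(A)\vee\F_N^B=\Z_a(Bz)\vee\F_N^B.
\end{equation}

For $y$ of the same type as $z$ over $B$, let $\mathcal{W}_y\subseteq\F_{By}$ be the copy of $\Z_a(Bz)$.
For two such points of a structure $\fr N$, write $y\approx y'$ if
\[\mathcal{W}_y\vee\F_N^B=\mathcal{W}_{y'}\vee\F_N^B.\]
By \eqref{eq:induction} with $E=Byy'$ and by \eqref{eq:CI}, this condition is unchanged when $N$ is replaced by $Byy'$.
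So $\approx$ depends only on the structure on $Byy'$, and it is transitive.
If $y$ is a twin of $z$ in the structure on $Az$, then $\Z_y(A)=\Z_z(A)$ and $\mathcal{W}_y=\Z_a(By)$, so $y\approx z$ by \eqref{eq:exchange}.
Lemma \ref{lemma:primitive} now gives $z\approx z'$.

With \eqref{eq:exchange}, this yields $\Z_z(A)\subseteq\F_{Bz'}\vee\F_N^B$.
Applying \eqref{eq:induction} with $E=Az'$ and then \eqref{eq:CI}, we obtain
\[\Z_z(A)\subseteq\F_{Bz'}\vee\F_{Az'}^B=\F_{Az'}^A.\]
Thus $\Z_z(A)\subseteq\Z_{z'}(A)$, and equality follows by symmetry.
\end{proof}

We write $\Z_p(A)$ for this field.

\begin{lemma}\label{lemma:resolve}
If $|A|=d$ and $A$ contains a point of type $p$ over $C$, then $\F_A\indep\F_N^A\mid\Z_p(A)$.
\end{lemma}

\begin{proof}
Let $a\in A$ have type $p$, and put $B=A-a$.
Let $f,g,h$ be bounded and measurable for $\F_A$, $\F_{N-a}$ and $\F_N^B$, respectively, with $\E[f\mid\Z_p(A)]=0$.
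We must show that $\E[fgh]=0$.

Add twins $a_1,\ldots,a_n$ of $a$ to $\fr N$, and let $f_i,h_i$ be the copies of $f,h$ on $N-a+a_i$.
For $i\neq j$, \eqref{eq:induction} shows that $h':=\E[h_ih_j\mid\F_{Ba_ia_j}]$ is $\F^B_{Ba_ia_j}$-measurable.
So $f_jh'$ is $\F^{Ba_i}_{Ba_ia_j}$-measurable.
Since $a_j$ has type $p$, Lemmas \ref{lemma:commute} and \ref{lemma:apex} give
\[\E[f_ih_if_jh_j]=\E[f_i\cdot f_jh']=0.\]
Therefore $\E[fgh]=\E[g\cdot n^{-1}\sum_if_ih_i]=O(n^{-1/2})$ for every $n$.
\end{proof}

\subsection{Adjoining a point}
It remains to show that $\Z_p(A)\subseteq\F_A^A$.
For this we adjoin a point of type $p$ and treat the variables involving it as an extension of $Y$.
In a Fra\"iss\'e space we only have a rule of finite range, so the point may be inconsistent on large sets.
The next lemma shows that the variables we need can be sampled nonetheless.

Fix $p$.
A {\em partial structure} on a finite or countable set $V$ is a compatible family of members of $K$ on the sets $CS$, for $S\subseteq V$ with $|S|\leq d+2$.
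A {\em cell} is a set $S\subseteq V$ such that either $|S|<d$, or $|S|=d$ and $S$ contains a point of type $p$.
Write $Y_S$ for the list of all $Y_{\vec s}$ with $\rng\vec s\subseteq CS$.

Given $v\in V$ of type $p$, define the {\em parents} of a cell $S$ to be
\begin{itemize}
\item its proper subsets, if $|S|<d$ or $v\in S$;
\item the cells $S-x+v$, $x\in S$, otherwise.
\end{itemize}
Draw each $Y_S$ after its parents, with fresh randomness, from its conditional law given their variables in the structure on $S\cup\{v\}$.
Let $\nu_v$ be the resulting law.
It does not depend on the order of the draws.
For any $U\subseteq V$ containing $v$, its marginal on the cells inside $U$ is the law $\nu_v$ of the partial structure on $U$.

\begin{lemma}\label{lemma:growth}
\leavevmode
\begin{itemize}
\item[(i)] If the partial structure is induced by a member of $K$, then $\nu_v$ is the law of $(Y_S)$ in that structure.
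\item[(ii)] For every partial structure and all $v,w\in V$ of type $p$, we have $\nu_v=\nu_w$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) List the cells by increasing size, and among those of size $d$ put the ones containing $v$ first.
We check that each $Y_S$, $S\neq\emptyset$, is conditionally independent of the earlier variables given its parents.

If $|S|<d$, then every earlier cell omits a point of $S$, and we use \eqref{eq:induction} with $E=B=S$.
If $S=Bv$ with $|B|=d-1$, then every earlier cell other than $B$ omits a point of $B$.
We use \eqref{eq:induction} with $E=S$, and condition further on $\F_B\subseteq\F_S$.
If $|S|=d$ and $v\notin S$, then every earlier cell omits a point of $S$.
We use Lemma \ref{lemma:resolve} and the inclusions $\Z_p(S)\subseteq\F^S_{Sv}\subseteq\F^S_V$.

(ii) We may assume that $V$ is finite.
For $B\subseteq V\setminus\{v,w\}$ with $|B|\leq d$, let {\em block $B$} consist of the cells $S$ with $S\setminus\{v,w\}=B$.
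Every parent of a cell in block $B$ lies in a block $B'\subseteq B$.
So $\nu_v$ can be generated block by block, by increasing $|B|$, and the conditional law of block $B$ given the earlier blocks depends only on the blocks $B'\subsetneq B$.

The blocks $B'\subseteq B$ together consist of the cells inside $Bvw$.
This set has at most $d+2$ points, so it carries a member of $K$.
By (i), the conditional law of block $B$ is the one it has in that structure.
This description is symmetric in $v$ and $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:independence}]
Let $|A|=d$, and let $p$ be the type over $C$ of a point of $A$.
Take a rule extending $p$, of infinite range in a ruled space and of range $2k$ in a Fra\"iss\'e space (Lemma \ref{lemma:rules}).
We construct an extension with $\tilde\F_x$-measurable labels $\eta_x$ and $\tilde\F_B$-measurable variables $Y_{Bz}$, $|B|<d$, with the following property.
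Given the labels, which order $A$, the family
\begin{equation}\label{eq:horn}
\big(Y_A,\ (Y_{A-x+z})_{x\in A}\big)
\end{equation}
has the law it has in the structure on $Az$ returned by the rule.
In a ruled space, the extension by the rule does this.

In a Fra\"iss\'e space, embed the structure into $\fr F$ and order $V=\Nb\setminus C$ by i.i.d.\ uniform labels.
Since $|C|+d+1\leq 2k$, the rule and $\fr F$ define a partial structure on $V+z$.
Given the labels, sample from $\nu_z$.
Choose $o\in V$ of type $p$.
By Lemma \ref{lemma:growth}(ii), $\nu_z=\nu_o$.
By Lemma \ref{lemma:growth}(i), the variables on the cells inside $V$ therefore have the same joint law as in $Y$.

We may thus start from $Y$ on $\fr F$, and draw the labels and the $Y_{Bz}$ from their conditional law given the variables on the cells inside $V$.
Do so for every copy $\vec c$ of an enumeration of $C$, conditionally independently given $Y$.
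Attach $\eta_x$ to $\vec cx$, and attach $Y_{Bz}$ to $\vec c\,\vec b$ for each enumeration $\vec b$ of $B$.
The definition of $\nu_z$ does not involve $o$, so the construction commutes in law with automorphisms and gives an extension.
The required law of \eqref{eq:horn} follows from Lemma \ref{lemma:growth}(i) on $Az$.

Now let $f\in L^2(\Z_p(A))$.
By Lemma \ref{lemma:apex}, for each order on $A$, the variable $f$ is almost surely a function of $(Y_{A-x+z})_{x\in A}$.
The order is determined by the labels, which are $\tilde\F_A^A$-measurable because $d\geq2$.
So $f$ is $\tilde\F_A^A$-measurable, and by satedness it is $\F_A^A$-measurable.
Hence $\Z_p(A)\subseteq\F_A^A\subseteq\F_A$, and Lemma \ref{lemma:resolve} completes the induction.
\end{proof}

Taking $C=\emptyset$ gives the form in which we use the theorem.
Let $Y_S$ now list the variables on tuples from $S$.

\begin{cor}\label{cor:sampling}
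For a sated array and any $\fr N\in K$, the family $(Y_S)_{|S|\leq k}$ can be generated by increasing $|S|$, drawing each $Y_S$ from its conditional law given $(Y_T)_{T\subsetneq S}$.
This conditional law depends only on $\fr N|_S$.
\end{cor}

\begin{cor}
Let $\fr F$ be the Fra\"iss\'e limit of a Fra\"iss\'e space, and suppose that $\Aut(\fr F)$ is $2k$-transitive.
Then every $\Aut(\fr F)$-invariant random structure on $\Nb$ of arity at most $k$ is exchangeable.
\end{cor}

\begin{proof}
By Example \ref{ex:transitive}, Corollary \ref{cor:sampling} applies to a sated extension of the random structure.
All substructures with the same number $j\leq k$ of points are isomorphic under every bijection, so the law generated is invariant under all permutations.
\end{proof}

\section{Discrete time chains}\label{section:discrete}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Let $P$ be the one step kernel.
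For $\fr Y\sim P(\fr N,\cdot)$, let $Y_{\vec s}=\fr Y^{\vec s}$, where $\vec s$ is viewed as an injection.
By \eqref{eq:consistent} this array is $K$-exchangeable, and we replace it by a sated extension.

We construct variables $Y_{\fr S}$ on one probability space, for all $S\subset\Nb$ with $|S|\leq k$ and all $\fr S\in\X_S$.
Proceeding by increasing $|S|$, draw $Y_{\fr S}$ with fresh randomness from the conditional law in Corollary \ref{cor:sampling}, evaluated at $(Y_{\fr S|_T})_{T\subsetneq S}$.
By that corollary, for each $\fr N\in K$ with $N\subset\Nb$, the family $(Y_{\fr N|_S})_{|S|\leq k}$ has the law of $(Y_S)_{|S|\leq k}$ on $\fr N$.

Define $F(\fr M)$ as follows.
If $|\rng\vec x|\leq k$, read the relations at $\vec x$ from $Y_{\fr M|_{\rng\vec x}}$.
Otherwise copy them from $\fr M$.
Since $P$ has order at most $k$, we get $F(\fr M)|_{[n]}\sim P(\fr M|_{[n]},\cdot)$.
There are only countably many possible structures $\fr M|_{[n]}$, so almost surely $F$ maps $\XN$ into itself.
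Thus $F\in\CI_k$.

The probability measures on $\CI_k$ under which $F^{[n]}(\fr S)\sim P(\fr S,\cdot)$, for all $n$ and $\fr S\in\X_{[n]}$, therefore form a nonempty compact convex set.
By \eqref{eq:consistent} this set is invariant under permutations.
Average one of its elements over the permutations of $[m]$, and let $\mu$ be a weak limit point as $m\to\infty$.
Then $\mu$ is invariant under finitely supported permutations.
On a given cylinder event, any permutation acts as a finitely supported one, so $\mu$ is exchangeable.
Finally, $\mathbf{X}^*_{\mu}$ has kernel $P$.
\end{proof}

\section{Continuous time processes}\label{section:continuous}

We pass to continuous time by the compactness argument of \cite[Section 7]{CT}.

\begin{proof}[Proof of Theorem \ref{thm:continuous}]
For $t>0$, let $\mu_t$ be the measure given by Theorem \ref{thm:discrete} for $P_t$.
The sets $U_n=\{F\in\CI_k:F^{[n]}\neq\id\}$ are compact and open, and they increase to $\CI_k\setminus\{\id\}$.
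Moreover,
\[t^{-1}\mu_t(U_n)\leq\sum_{\fr S\in\X_{[n]}}t^{-1}\big(1-P_t(\fr S,\fr S)\big),\]
which is at most the sum of the jump rates of the chain on $\X_{[n]}$.
By a diagonal argument, $t^{-1}\mu_t$ converges vaguely on $\CI_k\setminus\{\id\}$, along some sequence $t\downarrow0$, to a measure $\Lambda$ satisfying \eqref{eq:regularity}.

The masses of compact open sets converge.
These sets form a generating ring that is preserved by permutations, so $\Lambda$ is exchangeable.
For distinct $\fr S,\fr S'\in\X_{[n]}$,
\[\Lambda(\{F:F^{[n]}(\fr S)=\fr S'\})=\lim_{t\downarrow0}t^{-1}P_t(\fr S,\fr S').\]
Hence all finite restrictions of $\mathbf{X}$ and $\mathbf{X}^*_{\Lambda}$ have the same jump rates.
\end{proof}

\section{L\'evy--It\^o--Khintchine structure}\label{section:Levy-Ito}

The {\em core} $\Delta_F$ of $F\in\CI_k\setminus\{\id\}$ is the largest multiset contained in every tuple at which $F$ acts.
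In \cite{CT} the core is introduced through limiting densities; we use this direct description instead.

The {\em shape} of a multiset is the decreasing list $\alpha=(\alpha_1,\ldots,\alpha_j)$ of its multiplicities.
The shape of a core lies in the finite set $\mathcal{P}_k$ of integer partitions with at most $k$ parts and sum at most $\max_i\ar(R_i)$, including the empty partition.
Let $s_{\alpha}$ be the multiset in which each $i\in[j]$ has multiplicity $\alpha_i$.
A function $F\in\CI_k$ with core $s_{\alpha}$ is determined by the array
\[F_{\vec x}:=F^{(1,\ldots,j,x_1,\ldots,x_{k-j})}:\X_{[k]}\to\X_{[k]},\]
where $\vec x$ ranges over the injective $(k-j)$-tuples from $\Nb\setminus[j]$.
Given i.i.d.\ Uniform$[0,1]$ variables $\xi_S$ indexed by nonempty finite sets, put
\[\hat\xi_{\vec x}:=(\xi_{\{x_i:\,i\in I\}})_{\emptyset\neq I\subseteq[k-j]}.\]

\begin{theorem}\label{thm:Levy-Ito}
Assume {\rm(H$_k$)}, and let $\mathbf{X}$ be a continuous time, exchangeable and projective Markov process on $\XN$ of order at most $k$.
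Then $\mathbf{X}\equalinlaw\mathbf{X}^*_{\Lambda}$ for an exchangeable measure $\Lambda$ on $\CI_k$ that satisfies \eqref{eq:regularity} and decomposes uniquely as
\begin{equation}\label{eq:decomposition}
\Lambda=\sum_{\alpha\in\mathcal{P}_k}\Lambda^*_{\alpha},\qquad\Lambda^*_{\alpha}=\sum_{s\text{ of shape }\alpha}\sigma_s\cdot\Lambda_{\alpha}.
\end{equation}
Here $\sigma_s$ is any permutation taking $s_{\alpha}$ to $s$, and $\Lambda_{\alpha}$ is concentrated on $\{\Delta_F=s_{\alpha}\}$ and invariant under the permutations that fix each element of $s_{\alpha}$.

Furthermore, for each $\alpha$ there are $\ell_{\alpha}\in[0,\infty]$ and a Borel function $f_{\alpha}$ such that
\begin{equation}\label{eq:AH}
\Lambda_{\alpha}(\{F:(F_{\vec x})_{\vec x}\in\cdot\,\})=\int_0^{\ell_{\alpha}}\mathbb{P}\{(f_{\alpha}(\theta,\hat\xi_{\vec x}))_{\vec x}\in\cdot\,\}\,d\theta.
\end{equation}
\end{theorem}

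As in \cite{CT}, uniqueness refers to the decomposition of a given $\Lambda$.

\begin{proof}
Take $\Lambda$ from Theorem \ref{thm:continuous}.
The events $\{\Delta_F=s\}$ partition $\CI_k\setminus\{\id\}$, and $\Delta_{\sigma\cdot F}=\sigma\Delta_F$.
So \eqref{eq:decomposition} holds exactly when each $\Lambda_{\alpha}$ is the restriction of $\Lambda$ to $\{\Delta_F=s_{\alpha}\}$.

For \eqref{eq:AH}, we first show that $\Lambda_{\alpha}$ is a countable sum of finite invariant measures, by a special case of an argument of Tsankov \cite[Section 3]{Tsankov}.
For finite $D\subset\Nb$, let $G_D$ be the group of finitely supported permutations fixing $D$ pointwise.
Call an event {\em $D$-finite} if it has finite $\Lambda$-measure and is $G_D$-invariant modulo null sets.
Let $\Omega_D$ be the essential union of the $D$-finite events.
We claim that, modulo null sets,
\begin{equation}\label{eq:meet}
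\Omega_D\cap\Omega_{D'}\subseteq\Omega_{D\cap D'}.
\end{equation}

Let $U$ be $D$-finite and disjoint from $\Omega_{D\cap D'}$, and let $U'$ be $D'$-finite.
Choose $\sigma_n\in G_D$ moving $D'\setminus D$ outside $[n]$, and let $g$ be a weak limit point in $L^2(\Lambda)$ of the indicators of $\sigma_nU'$.
Each element of $G_{D\cap D'}$ fixes $\sigma_nD'$ pointwise for large $n$, so it fixes $g$.
The sets $\{|g|>\varepsilon\}$ are therefore $(D\cap D')$-finite, and $g$ vanishes on $U$.
Since $\Lambda(U\cap U')=\Lambda(U\cap\sigma_nU')$ for every $n$, we get $\Lambda(U\cap U')=\int_Ug\,d\Lambda=0$.
This proves \eqref{eq:meet}.

By \eqref{eq:regularity}, the event that $F$ acts at $\vec x$ is $(\rng\vec x)$-finite.
If $\Delta_F=s_{\alpha}$, then $[j]$ is the intersection of the ranges of finitely many tuples at which $F$ acts.
So \eqref{eq:meet} shows that $\Lambda_{\alpha}$ is concentrated on $\Omega_{[j]}$, which is a countable disjoint union of $[j]$-finite events.
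Hence $\Lambda_{\alpha}=\sum_m\lambda_m\mu_m$ with $0<\lambda_m<\infty$ and $G_{[j]}$-invariant probability measures $\mu_m$.

Under $\mu_m$, the array $(F_{\vec x})$ is exchangeable and takes finitely many values.
By the Aldous--Hoover theorem \cite[Theorem 7.22]{Kallenberg}, such an array has the law of $(g_m(\theta,\hat\xi_{\vec x}))_{\vec x}$ for a Borel function $g_m$ and an independent Uniform$[0,1]$ variable $\theta$.
Rescale $\theta$ to an interval of length $\lambda_m$ and place these intervals end to end.
This gives \eqref{eq:AH} with $\ell_{\alpha}=\sum_m\lambda_m$.
\end{proof}

\section{Optimality of the amalgamation bound}\label{section:optimality}

Our counterexamples are parity constructions over $\mathbb{F}_2$.
They are in the spirit of the parity hypergraphs in \cite{BJM} and of the homological obstructions to amalgamation in \cite{GKK}.
The one for Theorem \ref{thm:optimal}(iii) was suggested by the pure resolutions of \cite{EFW}.

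\subsection{Redrawing marks}
Suppose that each $\fr S\in K$ comes with a law $\pi_{\fr S}$ for {\em marks}, meaning finitely many further relations on $S$, and that these laws are compatible with embeddings.
Let $K'$ consist of the members of $K$ with arbitrary marks.
Since the marks are unconstrained, $K'$ inherits from $K$ each of the properties of being Fra\"iss\'e, being $k$-ruled and having $n$-DAP.
The {\em redrawing process} keeps the original relations fixed and, at rate $1$, replaces the marks by a fresh sample.
It is exchangeable and projective, and its order is at most the arity of the marks.

\begin{lemma}\label{lemma:nonlocal}
Suppose that $\fr S_0,\fr S_1\in\X_S$ agree on each member of a family $\mathcal{B}$ of subsets of a finite set $S$.
If the joint law of the marks on the members of $\mathcal{B}$ differs under $\pi_{\fr S_0}$ and $\pi_{\fr S_1}$, then the redrawing process is nonlocal.
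\end{lemma}

\begin{proof}
Start from $\fr S_0$ or $\fr S_1$ with empty marks.
A conjugation invariant function produces the same marks on the members of $\mathcal{B}$ in both cases.
So under any $\mathbf{X}^*_{\Lambda}$, each nonempty pattern of marks on $\mathcal{B}$ is produced at the same rate from both states.
For the redrawing process this would force the two laws to agree.
\end{proof}

\subsection{Fra\"iss\'e spaces}
For a finite set $V$, let $C^0(V)$ be the space of functions $V\to\mathbb{F}_2$, and let $C^1(V)$ be the space of symmetric functions $V^2\to\mathbb{F}_2$ that vanish on the diagonal.
Define $\mathrm{d}:C^0(V)\to C^1(V)$ by $\mathrm{d}u(a,b)=u(a)+u(b)$.

We consider finite sets $S$ divided by unary relations into color classes $V_1,\ldots,V_m$.
In each of the two constructions below, we specify a linear map $\delta$ between spaces of arrays on $S$.
It commutes with pullback along all color preserving maps, and both spaces are zero if a color is missing.
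Let $K_{\delta}$ be the class of colored sets with a relation $R$ in the image of $\delta$.
The marks are a uniformly random solution $u$ of $\delta u=R$.

For $S\subseteq T$, every element of $\ker\delta$ on $S$ extends to one on $T$.
This is trivial if $S$ misses a color, and otherwise we pull back along a color preserving retraction $T\to S$.
Restriction is therefore a surjective affine map between solution sets, so the laws of the marks are compatible.

It also follows that $K_{\delta}$ defines a Fra\"iss\'e space.
If $\delta u_1$ on $S_1$ and $\delta u_2$ on $S_2$ agree on $S_1\cap S_2$, add an element of $\ker\delta$ to $u_2$ so that $u_1$ and $u_2$ agree there.
Then extend both to an array on $S_1\cup S_2$ and apply $\delta$.

\begin{proof}[Proof of Theorem \ref{thm:optimal}(i)]
Write $n-1=2j+e$ with $j\geq1$ and $e\in\{0,1\}$, and let $m=j+e$, so that $m\leq k$.
Let $\delta$ act on $C^0(V_1)\otimes\cdots\otimes C^0(V_m)$ by applying $\mathrm{d}$ in the first $j$ factors.
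Then the marks have arity $m$, and $R$ has arity $n-1$.

Structures with fewer than $n-1$ points carry only colors, which gives $n'$-DAP for $n'<n$.
An array $R$ in the target of $\delta$ lies in the image if and only if
\[R(\ldots,a,b,\ldots)+R(\ldots,b,c,\ldots)=R(\ldots,a,c,\ldots)\]
in each of its $j$ pairs of arguments.
For sufficiency, fix $o_i\in V_i$ and obtain $u$ from $R$ by setting the second entry of the $i$th pair equal to $o_i$, for every $i\leq j$.
These identities involve at most $n$ points, which gives $n'$-DAP for $n'>n$.

Let $S$ have two points of each of the first $j$ colors, and one point of the last color if $e=1$.
Up to symmetry, $R$ has a single entry on $S$, and both of its values occur.
The two structures agree on all proper subsets of $S$, and the marks on proper subsets determine $R$.
Lemma \ref{lemma:nonlocal} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}(iii)]
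Write $k=2j+e$ with $e\in\{0,1\}$, and let $m=j+e$.
The target of $\delta$ is $C^1(V_1)\otimes\cdots\otimes C^1(V_j)$, with a further factor $C^0(V_m)$ if $e=1$.
For $i\leq j$, let $u_i$ range over the same product with its $i$th factor replaced by $C^0(V_i)$.
Put $\delta(u_1,\ldots,u_j)=\sum_i\mathrm{d}_iu_i$, where $\mathrm{d}_i$ applies $\mathrm{d}$ in the $i$th factor.
Then $R$ has arity $k$, and the marks have arity $k-1$.

On fewer than $3j+e=\lfloor 3k/2\rfloor$ points, either a color is missing or $|V_i|\leq2$ for some $i\leq j$.
In the latter case $\mathrm{d}_i$ is onto, so in both cases $\delta$ is onto.
This gives $n$-DAP for $n<\lfloor 3k/2\rfloor$.
Lemma \ref{lemma:nonlocal} applies to the set $S$ described in the previous proof.
\end{proof}

\subsection{Ruled spaces}
For a finite graph $N$, let $H_i(N)$ be the reduced homology over $\mathbb{F}_2$ of its clique complex.
If a vertex $z$ has neighborhood $L$, then there is a natural exact sequence
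\begin{equation}\label{eq:exact}
H_i(L)\to H_i(N-z)\to H_i(N)\to H_{i-1}(L).
\end{equation}
We use the well known fact that $H_{j-1}(N)\neq0$ forces $|N|\geq 2j$.
To see it for $j\geq1$, take $N$ minimal.
By \eqref{eq:exact} and induction, each vertex has at least $2j-2$ neighbors.
Each vertex also has a nonneighbor, since the complex is not a cone.

\begin{proof}[Proof of Theorem \ref{thm:optimal}(ii)]
Let $K$ be the class of graphs $N$ such that $H_{k-1}(A)\to H_{k-1}(N)$ is injective for every induced subgraph $A$.
This class is hereditary.
It contains all graphs with at most $2k$ vertices, so it has $n$-DAP for $n\leq 2k$.

We check that $K$ is $k$-ruled.
First, it is closed under adding a twin $a'$ adjacent to $a$.
Indeed, the map sending $a'$ to $a$ is a homotopy equivalence from the clique complex of each induced subgraph to that of its image.

Second, let $N\in K$ and add a vertex $z$ whose neighborhood $L$ has at most $2k-2$ vertices.
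Then $H_{k-1}(L)=0$, so $H_{k-1}(N)\to H_{k-1}(N+z)$ is injective.
This handles the subgraphs avoiding $z$.
Suppose that $z\in A$.
The map $H_{k-2}(L\cap A)\to H_{k-2}(L)$ is injective, because either $L\cap A=L$ or its domain is zero.
By \eqref{eq:exact}, a class in $H_{k-1}(A)$ that vanishes in $N+z$ comes from $H_{k-1}(A-z)$, and so it is zero.
Thus $N+z\in K$.
These two operations provide the required rules.

For the marks, take a uniformly random $(k-1)$-cocycle of the clique complex, which is a function on the cliques of size $k$.
By duality, $H^{k-1}(N)\to H^{k-1}(A)$ is onto.
Coboundaries also extend, so every cocycle on $A$ extends to $N$.
The laws of the marks are therefore compatible.

Finally, compare the complete graph on $2k$ vertices with the same graph minus a perfect matching.
They agree on the $2^k$ sets that contain one vertex from each matched pair.
In the complete graph these sets form a boundary, so their marks sum to zero.
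The other graph has no clique of size $k+1$, so its marks on these sets are independent and uniform.
Lemma \ref{lemma:nonlocal} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ackerman}
N.~Ackerman.
Representations of Aut(M)-invariant measures.
arXiv:1509.06170.

\bibitem{Aldous}
D.~J. Aldous.
Representations for partially exchangeable arrays of random variables.
{\em J. Multivariate Anal.}, 11:581--598, 1981.

\bibitem{Austin}
T.~Austin.
Pleasant extensions retaining algebraic structure, I.
arXiv:0905.0518.

\bibitem{Bertoin}
J.~Bertoin.
{\em Random Fragmentation and Coagulation Processes}.
Cambridge University Press, 2006.

\bibitem{BJM}
S.~Braunfeld, C.~Jahel, and P.~Marimon.
When invariance implies exchangeability (and applications to invariant Keisler measures).
arXiv:2408.08370.

\bibitem{CraneCut}
H.~Crane.
The cut-and-paste process.
{\em Ann. Probab.}, 42:1952--1979, 2014.

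\bibitem{CraneGraphs}
H.~Crane.
Exchangeable Markov processes on graphs: Feller case.
arXiv:1509.06701.

\bibitem{CT}
H.~Crane and H.~Towsner.
The structure of combinatorial Markov processes.
arXiv:1603.05954.

\bibitem{CTeq}
H.~Crane and H.~Towsner.
Relative exchangeability with equivalence relations.
arXiv:1605.04484.

\bibitem{CTrel}
H.~Crane and H.~Towsner.
Relatively exchangeable structures.
{\em J. Symb. Log.}, 83:416--442, 2018.

\bibitem{Rue}
T.~de~la Rue.
Notes on Austin's multiple ergodic theorem.
arXiv:0907.0538.

\bibitem{EFW}
D.~Eisenbud, G.~Fl{\o}ystad, and J.~Weyman.
The existence of equivariant pure free resolutions.
{\em Ann. Inst. Fourier}, 61:905--926, 2011.

\bibitem{GKK}
J.~Goodrick, B.~Kim, and A.~Kolesnikov.
Amalgamation functors and homology groups in model theory.
arXiv:1105.2921.

\bibitem{Gowers}
W.~T. Gowers.
Hypergraph regularity and the multidimensional Szemer\'edi theorem.
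{\em Ann. of Math.}, 166:897--946, 2007.

\bibitem{JT}
C.~Jahel and T.~Tsankov.
Invariant measures on products and on the space of linear orders.
{\em J. \'Ec. polytech. Math.}, 9:155--176, 2022.

\bibitem{Kallenberg}
O.~Kallenberg.
{\em Probabilistic Symmetries and Invariance Principles}.
Springer, 2005.

\bibitem{Kingman}
J.~F.~C. Kingman.
The coalescent.
{\em Stochastic Process. Appl.}, 13:235--248, 1982.

\bibitem{Tsankov}
T.~Tsankov.
Non-singular and probability measure-preserving actions of infinite permutation groups.
arXiv:2411.04716.

\end{thebibliography}

\end{document}
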